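\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sph}{\mathbb S^2}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CFI}{CFI}

\title{Surfaces, Apices, and What Survives of the\\ Strong Roberson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Strong Roberson Conjecture predicted that homomorphism indistinguishability relations of minor-closed classes can be compared by comparing the classes. It is false in general. We prove the prediction when one class is arbitrary and the other consists of the graphs that embed in a fixed surface after the deletion of at most $a$ vertices: homomorphism counts from a minor-closed class determine the counts from all these graphs if and only if the class contains them all. This is a sharp form of the recently proved Weak Roberson Conjecture, with no loss in either the surface or the number of apices. In particular, for every $t\ge4$ there is a graph of Hadwiger number exactly $t$ whose CFI graphs cannot be distinguished by $K_t$-minor-free graphs. The main step is an elementary argument, akin to error correction, that removes the vortices from an oddomorphism.
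\end{abstract}

\section{Introduction}

For a graph class $\F$, write $X\equiv_\F Y$ if every graph in $\F$ has as many homomorphisms to $X$ as to $Y$. This relation is isomorphism when $\F$ contains all graphs~\cite{Lov}. It is equivalence in $(k+1)$-variable counting logic for the graphs of treewidth at most $k$~\cite{Dvo}, and quantum isomorphism for the planar graphs~\cite{MR}. Roberson~\cite{Rob} asked when one such relation refines another. He defined the \emph{homomorphism distinguishing closure} $\cl(\F)$ to consist of the graphs whose homomorphism counts are determined by those from $\F$. Thus $\equiv_\F$ refines $\equiv_\Hc$ exactly when $\Hc\subseteq\cl(\F)$.

The \emph{Strong Roberson Conjecture} asserted that $\cl(\F)=\F$ for every class closed under minors and disjoint unions. For two such classes this would give
\begin{equation}\label{eq:compare}
\equiv_\F \text{ refines } \equiv_\Hc \quad\Longleftrightarrow\quad \Hc\subseteq\F .
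\end{equation}
Since the closure of a minor-closed class is minor closed~\cite{Sep}, the conjecture is in fact equivalent to~\eqref{eq:compare}. The \emph{Weak Roberson Conjecture} is the case in which $\Hc$ is the class of all graphs.

Roberson proposed to attack both conjectures with the graphs of Cai, F\"urer, and Immerman~\cite{CFI}, which he analysed through \emph{oddomorphisms}.

\begin{theorem}[Theorem 3.13 in~\cite{Rob}]\label{thm:rob}
Let $G$ be a connected graph. A graph $F$ has different numbers of homomorphisms to $\CFI_0(G)$ and $\CFI_1(G)$ if and only if it has a weak oddomorphism to $G$.
\end{theorem}

He asked whether a graph with a weak oddomorphism to $G$ must contain $G$ as a minor~\cite[Question~5]{Rob}. Kristj\'ansson~\cite{Kri1} showed that it need not, even for planar $G$, and that it does contain $G$ as a split-off minor. He then refuted the strong conjecture itself~\cite{Kri2}. Positive results are known for particular classes. The graphs of treewidth at most $k$ form a closed class~\cite{Neu}, and so do the disjoint unions of $a$-apex planar graphs~\cite{NS} and the $K_{2,t}$-minor-free graphs~\cite{GW}.

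Much less is known when $\F$ is an arbitrary minor-closed class. By~\cite{Neu} and the grid theorem~\cite{RS5}, the equivalence~\eqref{eq:compare} holds for every such $\F$ when $\Hc$ is the class of planar graphs. Neuen and Seppelt~\cite{NS} proved the weak conjecture for classes whose structure involves no vortices, and showed that the relations given by Euler genus form a strict hierarchy. Very recently, Kristj\'ansson, Moore, Neuen, Roberson, Seppelt, and Young~\cite{KMN} dealt with vortices by means of combinatorial group theory and proved the weak conjecture in full. Their result says that the closure of the $K_t$-minor-free graphs excludes a clique of order polynomial in $t$.

The main contribution of this paper is to prove~\eqref{eq:compare}, for every minor-closed $\F$, when $\Hc$ is described by a surface and a number of apices. For a surface $\Sigma$ and an integer $a\ge0$, let $\A(\Sigma,a)$ be the class of graphs that embed in $\Sigma$ after the deletion of at most $a$ vertices.

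\begin{theorem}\label{thm:main}
Let $\F$ be a minor-closed class, $\Sigma$ a surface, and $a\ge0$. Then $\equiv_\F$ refines $\equiv_{\A(\Sigma,a)}$ if and only if $\A(\Sigma,a)\subseteq\F$.
\end{theorem}

So the closure may add graphs to a minor-closed class, but it never gains a surface or an apex. We deduce this from a positive answer to Roberson's question, in which the target is enlarged without leaving its class.

\begin{theorem}\label{thm:oddo}
For every $H\in\A(\Sigma,a)$ there is a connected graph $G\in\A(\Sigma,a)$ such that every graph with a weak oddomorphism to $G$ contains $H$ as a minor.
\end{theorem}

By~\cite{Kri1}, one cannot always take $G=H$. Taking $H=K_t$ yields the Weak Roberson Conjecture with a base graph of the smallest possible Hadwiger number, namely $t$ (Corollary~\ref{cor:kt}). Our proof does not use~\cite{KMN}.

We obtain $G$ by replacing the vertices and edges of a subcubic graph $J$ with large grids and adding $a$ apices (Section~\ref{sec:thick}). If an $H$-minor-free graph has an oddomorphism to $G$, then the oddomorphism can be moved into one piece of its Robertson--Seymour decomposition. As in~\cite{NS,KMN}, the difficulty lies in the vortices of that piece. We assign to each face a set of edges of $G$, defined up to cuts, and observe that these sets are small along a vortex. A small set of edges in a grid can be recovered from its class modulo cuts, up to local changes. This lets us write down closed curves that cancel everything entering the vortices (Section~\ref{sec:vortex}). What is left is a drawing of $J$ to which Hanani--Tutte arguments apply (Section~\ref{sec:proof}). The recovery step resembles syndrome decoding in surface codes~\cite{DKLP}. Section~\ref{sec:app} collects applications.

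\section{Preliminaries}

Graphs are finite and simple. Surfaces are closed and connected, and $\Sph$ is the sphere. We regard sets of vertices or edges as vectors over $\mathbb F_2$, so that $+$ is symmetric difference, and $[\,\cdot\,]\in\mathbb F_2$ is the truth value of a statement. For an edge set $c$, let $\partial c$ be the set of vertices of odd degree in $c$. For a vertex set $W$, the \emph{cut} $\delta W$ is the set of edges with exactly one end in $W$. A \emph{cell} of a graph is a vertex or an edge. Two cells are \emph{disjoint} if they have no vertex in common.

\subsection{Oddomorphisms and Chain Maps}

A homomorphism $\varphi:F\to G$ is an \emph{oddomorphism} if there are sets $P_v\subseteq\varphi^{-1}(v)$ of odd size such that, for each edge $uv$ of $G$, the set $c_{uv}$ of edges mapped to $uv$ satisfies $\partial c_{uv}=P_u+P_v$. It is a \emph{weak oddomorphism} if its restriction to some subgraph is an oddomorphism~\cite{Rob}. We call $\varphi(x)$ the \emph{colour} of $x$. It is convenient to forget the homomorphism.

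\begin{definition}
A \emph{chain map} from $G$ to $F$ consists of a set $P_v\subseteq V(F)$ of odd size for each vertex $v$ of $G$, and a set $c_{uv}\subseteq E(F)$ with $\partial c_{uv}=P_u+P_v$ for each edge $uv$ of $G$. The \emph{support} of $v$ is $P_v$. The support of an edge $e$ is the set of ends of the edges in $c_e$.
\end{definition}

\subsection{Odd Drawings}

\begin{definition}
An \emph{odd drawing} of a graph $J$ in a surface $S$ is a chain map from $J$ to a multigraph embedded in $S$, under which disjoint cells have disjoint supports.
\end{definition}

This is a form of the homological almost-embeddings of~\cite{GPPTW}. An odd drawing of $J$ gives one of every minor of $J$. Indeed, choose a root in each branch set, represent each edge of the minor by a path between two roots inside their two branch sets, and add up the sets $c_e$ along that path.

A drawing in the usual sense is \emph{independently even} if any two disjoint edges cross an even number of times. We use two known results.

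\begin{theorem}[Weak Hanani--Tutte theorem~\cite{CN,PSS}]\label{thm:ht}
A graph that can be drawn in a surface so that every two edges cross an even number of times embeds in that surface.
\end{theorem}

\begin{theorem}[Fulek and Kyn\v{c}l~\cite{FK}]\label{thm:fk}
If $K_{3,N}$ has an independently even drawing in a surface, then the surface has Euler genus at least $(N-2)/2$.
\end{theorem}

The next lemma is a standard finger-move argument. A similar computation for the plane appears in~\cite[Theorem~3.1]{KMN}.

\begin{lemma}\label{lem:odd}
Suppose that $J$ has an odd drawing in $S$. Then $J$ has an independently even drawing in $S$. If $J$ is subcubic, then $J$ embeds in $S$.
\end{lemma}

\begin{proof}
We use piecewise linear $1$-chains modulo $2$. The intersection number $c\cdot c'\in\mathbb F_2$ is defined whenever each chain avoids the boundary of the other. Choose distinct points $p_v$ off the embedded multigraph. Choose chains $t_v$ with boundary $P_v+p_v$ that avoid $P_w$ and $p_w$ for all $w\ne v$. Then $c'_{uv}=c_{uv}+t_u+t_v$ has boundary $p_u+p_v$.

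Order the vertices of $J$. For a vertex $y$ and an edge $f$ not containing it, put
\[
\xi(y,f)=t_y\cdot c_f+\sum_{z\in f,\ z>y}t_y\cdot t_z .
\]
For disjoint edges $e,f$ we have $c_e\cdot c_f=0$, and hence
\[
c'_e\cdot c'_f=\sum_{y\in e}\xi(y,f)+\sum_{z\in f}\xi(z,e).
\]
Add to $c'_f$ a small circle around $p_y$ whenever $\xi(y,f)=1$. Such a circle meets $c'_e$ oddly exactly when $y\in e$, so the chains of disjoint edges now meet evenly. Connect the components of each chain by doubled arcs avoiding the points $p_y$, follow an Euler trail, and perturb. This gives an independently even drawing.

At a vertex of degree at most three, any two edges are consecutive. Swapping them near the vertex changes the parity of their number of crossings and no other parity. So if $J$ is subcubic, all pairs can be made even and Theorem~\ref{thm:ht} applies.
\end{proof}

\subsection{The Structure Theorem}

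A \emph{vortex of width at most $k$} is a graph with distinct \emph{boundary vertices} $u_1,\dots,u_q$ and a path decomposition $B_1,\dots,B_q$ such that $u_j\in B_j$ and $|B_j|\le k$. A graph is \emph{$k$-almost embedded} in $S$ if it is a union $T_0\cup T_1\cup\dots\cup T_m$, with $m\le k$, of the following kind. The graphs $T_1,\dots,T_m$ are disjoint vortices of width at most $k$, and each meets $T_0$ in its boundary vertices. The graph $T_0$ is embedded in $S$. There are disjoint closed discs $\Delta_1,\dots,\Delta_m$ such that $T_0$ meets $\Delta_i$ exactly in the boundary vertices of $T_i$, which lie on the boundary of $\Delta_i$ in their order.

The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags. The \emph{torso} of a bag is its induced subgraph, with each of its adhesion sets made into a clique. Let $a(H,S)$ be the least $a$ with $H\in\A(S,a)$. We need the refinement by Dvo\v{r}\'ak and Thomas of the theorem of Robertson and Seymour.

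\begin{theorem}[\cite{RS16,DT}]\label{thm:structure}
For every non-planar graph $H$ there is an integer $k\ge1$ such that every $H$-minor-free graph has a tree decomposition, with adhesion sets of size at most $k$, in which every torso $T$ has the following form. There are a surface $S$ in which $H$ does not embed and a set $A\subseteq V(T)$ with $|A|\le k$ such that $T-A$ is $k$-almost embedded in $S$. Moreover, fewer than $a(H,S)$ vertices of $A$ are \emph{major}, that is, have a neighbour that lies neither in $A$ nor in a vortex.
\end{theorem}

The theorem is usually stated in terms of clique-sums. The bound on the adhesion sets follows because the torsos have bounded clique number.

\section{Thickened Graphs}\label{sec:thick}

Let $J$ be a connected subcubic graph with at least one edge, embedded in $\Sigma$. For each cell $t$ of $J$, take a copy $Q_t$ of the $n\times n$ grid, which we call a \emph{square}. Whenever a vertex $v$ is an end of an edge $e$, join a side of $Q_v$ to a side of $Q_e$ by $n$ parallel matching edges. Use different sides of $Q_v$ for different edges, and two opposite sides of $Q_e$ for the two ends of $e$. We choose the sides and matchings to follow the embedding of $J$. The resulting graph $\Gamma=\Gamma_n(J)$ is connected, embeds in $\Sigma$, and has maximum degree at most four.

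For a vertex $v$ of $J$ let $U_v=Q_v$. For an edge $e=uv$ let $U_e$ be the subgraph induced by $Q_u\cup Q_e\cup Q_v$.

\begin{lemma}\label{lem:thick}
\leavevmode
\begin{enumerate}
\item[(i)] If $s,t$ are disjoint cells of $J$, then $U_s$ and $U_t$ have distance at least $n$ in $\Gamma$.
\item[(ii)] Let $U$ be $\Gamma$ or one of the graphs $U_t$, and let $X$ be a set of fewer than $n/2$ vertices. Then $U-X$ has a component that contains all but at most $|X|^2$ vertices of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path from $U_s$ to $U_t$ must cross the square of some edge from one side to the opposite side, which gives (i).

For (ii), the rows and columns of a square $Q$ that avoid $X$ form a connected graph, which misses at most $|X\cap Q|^2$ vertices of $Q$. Two squares joined by a matching contain $n$ disjoint paths, each made of a matching edge and a row or column of either square. One of these paths avoids $X$.
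\end{proof}

We call this component the \emph{large component}. It contains more than half of each square of $U$. Consequently it can only shrink when $X$ grows or $U$ shrinks.

Let $G=G_{n,a}(J)$ be obtained from $\Gamma$ by adding $a$ \emph{apices}, each adjacent to all vertices of $\Gamma$. Then $G$ is connected and belongs to $\A(\Sigma,a)$.

Fix $k\ge1$ and put $\rho=k^2$. Suppose that the vertices of a graph $T$ are coloured by a map $\varphi:V(T)\to V(G)$. We say that $x\in V(T)$ is \emph{near} $v\in V(G)$ if $\varphi(x)=v$, or if $\varphi(x)$ and $v$ both lie in $\Gamma$ and have distance at most $\rho$ in $\Gamma$. A chain map from $G$ to $T$ is \emph{local} if every vertex in the support of a cell is near some vertex of that cell.

The following lemma plays the role of the clique-sum lemmas of Neuen and Seppelt~\cite{NS}.

\begin{lemma}\label{lem:torso}
Let $n>2k$ and let $\varphi:F\to G$ be an oddomorphism. In every tree decomposition of $F$ with adhesion sets of size at most $k$, some torso $T$, coloured by $\varphi$, receives a local chain map from $G$.
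\end{lemma}

\begin{proof}
An edge of the tree, with adhesion set $Y$, divides $V(F)\setminus Y$ into two sides with no edges between them. For a side $L$ put $d_L(v)=|P_v\cap L|\bmod2$. If $uv\in E(G)$ and $u,v\notin\varphi(Y)$, then $c_{uv}$ avoids $Y$, so $d_L(u)=d_L(v)$. Thus $d_L$ is constant on the large component of $\Gamma-\varphi(Y)$. The two sides give different constants, because the sets $P_v$ are odd. Direct the tree edge towards the side that gives $1$.

Let $B$ be the bag of a sink. Let $L_1,\dots,L_p$ be the sides facing away from $B$, with adhesion sets $Y_1,\dots,Y_p$, and write $d_i=d_{L_i}$. The sets $L_i$ partition $V(F)\setminus B$, and $d_i$ vanishes on the large component of $\Gamma-\varphi(Y_i)$.

Whenever $d_i(v)=1$, there is a vertex $y_{i,v}\in Y_i$ near $v$. This is clear if $v\in\varphi(Y_i)$. Otherwise $v$ is not an apex, since the apices are adjacent to the large component. So $v$ lies in another component of $\Gamma-\varphi(Y_i)$, which has at most $k^2$ vertices and a neighbour in $\varphi(Y_i)$.

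Replace $P_v$ by $(P_v\cap B)+\sum_i d_i(v)\,y_{i,v}$, which is again odd. For an edge $uv$ of $G$, the edges of $c_{uv}$ that meet $L_i$ have boundary $((P_u+P_v)\cap L_i)+R_i$, where $R_i\subseteq Y_i$ consists of vertices of colours $u$ and $v$. Therefore
\[
R_i+d_i(u)\,y_{i,u}+d_i(v)\,y_{i,v}
\]
is an even subset of $Y_i$, which is a clique of the torso. For each $i$, delete from $c_{uv}$ the edges that meet $L_i$ and add, modulo $2$, a perfect matching on this subset. The result is a local chain map to the torso of $B$.
\end{proof}

\section{Vortices Can Be Removed}\label{sec:vortex}

Let $J^+$ be the graph obtained from $J$ by adding a vertex adjacent to all others. The goal of this section is the following proposition.

\begin{proposition}\label{prop:vortex}
For all $J$, $k$ and $g$ there is an integer $n>2k$ with the following property. Let $T$ be a coloured graph and $A\subseteq V(T)$ a set of size at most $k$, such that $T-A$ is $k$-almost embedded in a surface $S$ of Euler genus at most $g$. Suppose that there is a local chain map from $G_{n,a}(J)$ to $T$. Then:
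\begin{enumerate}
\item[(i)] $J$ has an odd drawing in $S$.
\item[(ii)] If some apex $\alpha$ of $G_{n,a}(J)$ is not the colour of a major vertex of $A$, then $J^+$ has an odd drawing in a surface of Euler genus at most $g+2k$.
\end{enumerate}
\end{proposition}

A vertex of $T$ is near at most $5^\rho$ vertices of $\Gamma$, and these are incident with at most $4\cdot5^\rho$ edges of $\Gamma$. Put
\[
D=4k\cdot5^\rho,\qquad \ell=D+2D(g+k)|E(J)|,\qquad M=(\ell+2D)^2,
\]
and choose $n>2(\ell+2D)$. Then $n^2>4M$ and $n>2\rho\ge2k$. We call an edge set \emph{sparse} if it has at most $D$ elements.

\subsection{Sweeping a Vortex}

Let $X_0$ be the set of vertices of $\Gamma$ to which some vertex of $A$ is near, and let $\Gamma_0=\Gamma-X_0$. Then $|X_0|\le D$, and the supports of the cells of $\Gamma_0$ avoid $A$.

Write $T-A=T_0\cup T_1\cup\dots\cup T_m$. For each end of an edge of $T_0$ at a boundary vertex $u$, subdivide the edge with a new vertex of colour $\varphi(u)$, and subdivide the sets $c_e$ accordingly. The chain map stays local. We call the new edges at the boundary vertices \emph{stubs}. A vertex is \emph{ordinary} if it lies neither in $A$ nor in a vortex. Each stub joins a boundary vertex to an ordinary vertex.

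Shrink each disc $\Delta_i$ to a single vertex $z_i$. This turns $T_0$ into a graph $\bar T$ embedded in $S$, in which the edges at $z_i$ are the stubs of $T_i$. Put $\bar c_e=c_e\cap E(T_0)$. Let $\bar P_v$ consist of the ordinary vertices of $P_v$ and of those $z_i$ for which $|P_v\cap V(T_i)|$ is odd. These sets form a chain map from $\Gamma_0$ to $\bar T$.

For an edge $\varepsilon$ and a vertex $x$ of $T$, record the cells of $\Gamma_0$ that use them:
\[
\omega(\varepsilon)=\{f\in E(\Gamma_0):\varepsilon\in c_f\},\qquad o(x)=\{v\in V(\Gamma_0):x\in P_v\}.
\]
Note that $|o(x)|\le 5^\rho\le M$. With cuts taken in $\Gamma_0$, the equations $\partial c_{uv}=P_u+P_v$ become
\begin{equation}\label{eq:dual}
\delta\,o(x)=\sum_{\varepsilon\ni x}\omega(\varepsilon).
\end{equation}

\begin{claim}\label{cl:sweep}
For each vortex $T_i$ there is a sequence $\sigma_0,\dots,\sigma_L$ of sparse subsets of $E(\Gamma_0)$, with $\sigma_0=\sigma_L=\varnothing$, in which each step adds either $\omega(\varepsilon)$ for a stub $\varepsilon$ of $T_i$, or $\delta\,o(x)$ for a vertex $x$ of $T_i$. Each stub and each vertex is used once, and the stubs are used in their cyclic order around $z_i$.
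\end{claim}

\begin{proof}
For $j=1,2,\dots$ in turn, process first the stubs at $u_j$, in order, and then the vertices whose last bag is $B_j$. A boundary vertex is processed after its stubs. By~\eqref{eq:dual}, the current set is therefore the sum of $\omega(\varepsilon)$ over two kinds of edges: vortex edges with exactly one processed end, and processed stubs at unprocessed vertices. During stage $j$, each such edge has an end in $B_j$. By locality, every edge in the current set then has an end to which some vertex of $B_j$ is near. There are at most $D$ such edges. At the end, no edge of either kind remains.
\end{proof}

We now extend these sets from the vortices to all faces of $\bar T$. If a path $\gamma$ in $S$ avoids the vertices of $\bar T$ and crosses its edges transversally, let $\omega(\gamma)$ be the sum of $\omega(\varepsilon)$ over its crossings. Extend this to sums of paths.

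If $\gamma$ is a null-homologous cycle modulo $2$, then $\omega(\gamma)$ is a cut. Indeed, for every cycle $C$ of $\Gamma_0$, the parity of $|\omega(\gamma)\cap C|$ is the intersection number of $\gamma$ with the cycle $\sum_{f\in C}\bar c_f$, which is zero.

Choose a point $q_0$ in any face. For each $i\ge1$, choose a point $q_i$ close to $z_i$, in the corner that precedes the first stub. The space $H_1(S,\{q_0,\dots,q_m\};\mathbb F_2)$ has dimension at most $g+k$. Represent a basis by sums of paths $\gamma$, and let $\Lambda$ be the span of the corresponding sets $\omega(\gamma)$. Write $\sigma\approx\sigma'$ if $\sigma+\sigma'$ is the sum of a cut of $\Gamma_0$ and an element of $\Lambda$. Then $\omega(\gamma)\approx\varnothing$ for every path $\gamma$ with both ends in $\{q_0,\dots,q_m\}$.

For each face $R$, choose a path $\gamma_R$ from $q_0$ to $R$ and put $\sigma_R=\omega(\gamma_R)$. Up to $\approx$, this does not depend on the path. Hence, if $R$ and $R'$ are the faces on the two sides of an edge $\varepsilon$, then
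\begin{equation}\label{eq:faces}
\sigma_R+\sigma_{R'}\approx\omega(\varepsilon).
\end{equation}
Suppose that $\varepsilon$ is the stub used in step $l$ of Claim~\ref{cl:sweep}. Walking around $z_i$ from $q_i$ shows that the faces $R$ before it and $R'$ after it satisfy
\begin{equation}\label{eq:stub}
\sigma_R\approx\sigma_{l-1},\qquad\sigma_{R'}\approx\sigma_l .
\end{equation}

\subsection{Decoding Sparse Sets}

We first delete a few more vertices, so that $\Lambda$ cannot be confused with a sparse set. Given $X\supseteq X_0$, let $U'_t$ denote the large component of $U_t-X$.

\begin{claim}\label{cl:clean}
There is a set $X\supseteq X_0$ with $|X|\le\ell$ such that the following holds for all $\lambda\in\Lambda$ and $e\in E(J)$. If $\lambda\cap E(U'_e)$ differs from a cut of $U'_e$ in at most $2D$ edges, then it is a cut of $U'_e$.
\end{claim}

\begin{proof}
Start with $X=X_0$. For each $e$, the elements of $\Lambda$ that restrict to a cut of $U'_e$ form a subspace $\Lambda_e$, which can only grow when $X$ grows. If the condition fails for $\lambda$ and $e$, add to $X$ one end of each of the at most $2D$ differing edges. Then $\lambda$ joins $\Lambda_e$. This can happen at most $(g+k)|E(J)|$ times.
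\end{proof}

Fix this $X$. Each $U'_t$ is connected and has at least $n^2-M>3M$ vertices, and $U'_u,U'_v\subseteq U'_{uv}$. Moreover,
\begin{equation}\label{eq:small}
\text{every cut of $U'_t$ with at most $2D$ edges is $\delta W$ for a unique $W$ with $|W|\le M$.}
\end{equation}
To see this, add one end of each edge of the cut to $X$ and apply Lemma~\ref{lem:thick}(ii). The new large component lies on one side of the cut.

Choose a vertex $r_v$ of $U'_v$ for each vertex $v$ of $J$. For each edge $e=uv$ of $J$, choose a path $\pi_e$ in $U'_e$ from $r_u$ to $r_v$, viewed as a set of edges.

\begin{claim}\label{cl:vertex}
For each vertex $v$ of $J$ there is an $\mathbb F_2$-valued function $h_v$ on the sparse subsets of $E(\Gamma_0)$ with the following property. If $\sigma,\sigma'$ are sparse, $|W|\le M$, and $\sigma+\sigma'$ agrees with $\delta W$ on $E(U'_v)$, then
\[
h_v(\sigma)+h_v(\sigma')=[r_v\in W].
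\]
\end{claim}

\begin{proof}
Consider the subsets of $E(U'_v)$ modulo cuts of $U'_v$. In each class that has a sparse member, fix one. For sparse $\sigma$, the set $\sigma\cap E(U'_v)$ differs from the fixed member of its class by a cut with at most $2D$ edges. By~\eqref{eq:small}, this cut is $\delta W_\sigma$ with $|W_\sigma|\le M$. Put $h_v(\sigma)=[r_v\in W_\sigma]$.

Under the hypothesis of the claim, $\sigma$ and $\sigma'$ lie in the same class. So $W_\sigma+W_{\sigma'}+(W\cap V(U'_v))$ has an empty cut in the connected graph $U'_v$. It has at most $3M<|V(U'_v)|$ elements, and hence is empty.
\end{proof}

In particular, $h_v(\sigma)$ depends only on $\sigma\cap E(U'_v)$.

\begin{claim}\label{cl:edge}
For each edge $e=uv$ of $J$ there is an $\mathbb F_2$-valued function $h_e$ on \emph{all} subsets of $E(\Gamma_0)$ that is invariant under $\approx$, depends only on the intersection with $E(U'_e)$, and satisfies
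\begin{equation}\label{eq:he}
h_e(\sigma)=|\sigma\cap\pi_e|+h_u(\sigma)+h_v(\sigma)\qquad\text{for all sparse }\sigma .
\end{equation}
\end{claim}

\begin{proof}
Call $\sigma$ and $\sigma'$ equivalent if $\sigma+\sigma'$ agrees on $E(U'_e)$ with the sum of a cut and an element of $\Lambda$. Suppose that they are equivalent and both sparse. By Claim~\ref{cl:clean}, the restriction of $\sigma+\sigma'$ to $U'_e$ is a cut. By~\eqref{eq:small}, it is $\delta W$ with $|W|\le M$. Thus $|(\sigma+\sigma')\cap\pi_e|$ has parity $[r_u\in W]+[r_v\in W]$. By Claim~\ref{cl:vertex}, the right-hand side of~\eqref{eq:he} takes the same value at $\sigma$ and $\sigma'$.

So~\eqref{eq:he} defines $h_e$ on each equivalence class that has a sparse member. Set $h_e=0$ on all other classes.
\end{proof}

\subsection{The Corrected Drawing}

\begin{proof}[Proof of Proposition~\ref{prop:vortex}]
For a vertex $v$ of $J$, let $\theta_v$ be the set of stubs at whose step in Claim~\ref{cl:sweep} the value of $h_v$ changes. For an edge $e$ of $J$, let $\beta_e$ be the set of edges of $\bar T$ whose two sides $R,R'$ satisfy $h_e(\sigma_R)\ne h_e(\sigma_{R'})$. The value of $h_e$ changes an even number of times around each vertex, so $\partial\beta_e=\varnothing$. Define
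\[
P'_v=\bar P_{r_v}+\partial\theta_v,\qquad c'_e=\sum_{f\in\pi_e}\bar c_f+\theta_u+\theta_v+\beta_e\quad(e=uv).
\]
The sets $P'_v$ are odd and $\partial c'_e=P'_u+P'_v$. So this is a chain map from $J$ to $\bar T$.

We show that its supports avoid the vertices $z_i$. Let $\varepsilon$ be the stub used in step $l$ of the sweep of $T_i$, so that $\omega(\varepsilon)=\sigma_{l-1}+\sigma_l$. By~\eqref{eq:stub} and~\eqref{eq:he},
\[
[\varepsilon\in\beta_e]=h_e(\sigma_{l-1})+h_e(\sigma_l)=|\omega(\varepsilon)\cap\pi_e|+[\varepsilon\in\theta_u]+[\varepsilon\in\theta_v].
\]
This says precisely that $\varepsilon\notin c'_e$.

Next, follow $h_v$ through the whole sweep of $T_i$. At a stub, it changes exactly when the stub belongs to $\theta_v$. At a vertex $x$, it changes by $[r_v\in o(x)]=[x\in P_{r_v}]$, by Claim~\ref{cl:vertex}. The sweep starts and ends at $\varnothing$, so
\[
[z_i\in\partial\theta_v]+[z_i\in\bar P_{r_v}]=0 .
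\]
Thus $z_i\notin P'_v$.

If $\varepsilon\in\theta_v$, then $\omega(\varepsilon)$ meets $E(U'_v)$, since $h_v$ depends only on those edges. If $\varepsilon\in\beta_e$, then $\omega(\varepsilon)$ meets $E(U'_e)$, by~\eqref{eq:faces} and Claim~\ref{cl:edge}. By locality, the new support of a cell $t$ therefore consists of ordinary vertices that are near vertices of $U_t$. As $n>2\rho$, Lemma~\ref{lem:thick}(i) shows that disjoint cells have disjoint supports. This proves (i).

For (ii), identify the extra vertex of $J^+$ with $\alpha$, and put
\[
c'_{\alpha v}=\bar c_{\alpha r_v}+\theta_v .
\]
No major vertex is near $\alpha$ or $r_v$. Hence every edge of $c_{\alpha r_v}$ at an ordinary vertex belongs to $T_0$. It follows that $\partial c'_{\alpha v}$ and $P_\alpha+P'_v$ contain the same ordinary vertices.

Add an isolated vertex $z$ to $\bar T$ and identify $z_1,\dots,z_m$ with it. Each identification costs at most one handle, so the resulting multigraph embeds in a surface of Euler genus at most $g+2k$. Let $P'_\alpha$ consist of the ordinary vertices of $P_\alpha$, together with $z$ if their number is even. The sets $\partial c'_{\alpha v}$ and $P'_\alpha+P'_v$ are both even and agree away from $z$, so they are equal. We now have a chain map from $J^+$.

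The vertex $z$ and the ordinary vertices of colour $\alpha$ lie in no support of a cell of $J$. The support of $\alpha$ contains only such vertices. The support of $\alpha v$ contains only such vertices and ordinary vertices near $U_v$. Any two cells containing $\alpha$ intersect, so disjoint cells of $J^+$ have disjoint supports.
\end{proof}

\section{Oddomorphisms to Thickened Graphs Force Minors}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:oddo}]
Suppose first that $\Sigma=\Sph$ and $a=0$. Then $H$ is planar, so the $H$-minor-free graphs have bounded treewidth~\cite{RS5}. Weak oddomorphisms do not increase treewidth~\cite{Neu,NS}, so a large grid serves as $G$.

In every other case, the disjoint union of a planar graph and $K_5$ belongs to $\A(\Sigma,a)$. We may therefore assume that $H$ is not planar. Take $k$ from Theorem~\ref{thm:structure}. Since $H$ embeds in every surface of sufficiently large Euler genus, there is a bound $g$ on the Euler genus of the surfaces in which it does not embed. Put $N=2(g+2k)+3$.

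Delete at most $a$ vertices from $H$ to obtain a graph $H_0$ embedded in $\Sigma$. Draw $K_{2,N}$ inside a face, add edges to make the graph connected, and split vertices into paths. This gives a connected subcubic graph $J$, embedded in $\Sigma$, that has both $H_0$ and $K_{2,N}$ as minors. Take $n$ from Proposition~\ref{prop:vortex} and let $G=G_{n,a}(J)$.

Suppose that an $H$-minor-free graph has a weak oddomorphism to $G$. Passing to a subgraph, we may assume that it is an oddomorphism. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:torso}, there is a local chain map from $G$ to a torso $T$, where $T-A$ is $k$-almost embedded in a surface $S$ in which $H$ does not embed. Fewer than $a(H,S)$ vertices of $A$ are major.

By Proposition~\ref{prop:vortex}(i) and Lemma~\ref{lem:odd}, the graph $J$ embeds in $S$. So does its minor $H_0$, which gives $a(H,S)\le a$. There are thus fewer major vertices than $G$ has apices, and some apex is not the colour of any of them.

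By Proposition~\ref{prop:vortex}(ii), the graph $J^+$ has an odd drawing in a surface of Euler genus at most $g+2k$. So does its minor $K_{3,N}$. Lemma~\ref{lem:odd} and Theorem~\ref{thm:fk} now give $(N-2)/2\le g+2k$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\A(\Sigma,a)\subseteq\F$, the refinement is immediate. Otherwise, choose $H\in\A(\Sigma,a)\setminus\F$ and take $G$ from Theorem~\ref{thm:oddo}. The members of $\F$ are $H$-minor-free, so none has a weak oddomorphism to $G$. By Theorem~\ref{thm:rob}, we have $\CFI_0(G)\equiv_\F\CFI_1(G)$. The identity is an oddomorphism, so the graph $G\in\A(\Sigma,a)$ distinguishes this pair.
\end{proof}

\section{Applications}\label{sec:app}

We begin with the $K_t$-minor-free graphs, for which the thresholds can be computed exactly.

\begin{corollary}\label{cor:kt}
Let $t\ge4$ and let $\F_t$ be the class of $K_t$-minor-free graphs.
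\begin{enumerate}
\item[(i)] $\equiv_{\F_t}$ refines $\equiv_{\A(\Sigma,a)}$ if and only if $a<t$ and $K_{t-a}$ does not embed in $\Sigma$. For the sphere, this means $a\le t-5$.
\item[(ii)] There is a connected graph $G$ of Hadwiger number exactly $t$ such that $\CFI_0(G)\equiv_{\F_t}\CFI_1(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\A(\Sigma,a)$ is minor closed, so it is contained in $\F_t$ if and only if it omits $K_t$. Part (i) now follows from Theorem~\ref{thm:main}.

For (ii), apply Theorem~\ref{thm:oddo} to $K_t\in\A(\Sph,t-4)$. The resulting graph $G$ is $(t-4)$-apex planar, so it has no $K_{t+1}$ minor. It has a $K_t$ minor because it has an oddomorphism to itself. Theorem~\ref{thm:rob} gives the indistinguishability.
\end{proof}

Part (ii) implies the Weak Roberson Conjecture, and by Theorem~\ref{thm:rob} no base graph of smaller Hadwiger number can work. As an instance of (i), counts from $K_8$-minor-free graphs determine the counts from all toroidal graphs, but not those from all graphs of genus two.

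Theorem~\ref{thm:main} also shows that structural properties pass from a class to its closure.

\begin{corollary}
If a minor-closed class $\F$ has bounded local treewidth, then so does $\cl(\F)$.
\end{corollary}

\begin{proof}
By Eppstein's theorem~\cite{Epp}, a minor-closed class has bounded local treewidth if and only if it does not contain all of $\A(\Sph,1)$. The class $\cl(\F)$ is minor closed~\cite{Sep}, so Theorem~\ref{thm:main} applies.
\end{proof}

For apex-planar graphs we obtain the comparison~\eqref{eq:compare} in both directions.

\begin{corollary}
Let $\mathcal P_a$ be the class of disjoint unions of $a$-apex planar graphs, and let $\F$ be closed under minors and disjoint unions. Then $\equiv_\F$ refines $\equiv_{\mathcal P_a}$ if and only if $\mathcal P_a\subseteq\F$, and $\equiv_{\mathcal P_a}$ refines $\equiv_\F$ if and only if $\F\subseteq\mathcal P_a$. In particular, $\mathcal P_a$ is the only such class that defines its relation.
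\end{corollary}

\begin{proof}
The first equivalence follows from Theorem~\ref{thm:main}. The second holds because $\cl(\mathcal P_a)=\mathcal P_a$~\cite[Theorem~1.7]{NS}.
\end{proof}

\section{Conclusion}

Although the Strong Roberson Conjecture fails for individual graphs, we have shown that it is correct about surfaces and apices. For every minor-closed class $\F$, the classes $\F$ and $\cl(\F)$ contain the same classes $\A(\Sigma,a)$, and CFI graphs witness this.

Our results do not decide whether $K_t$ itself lies in the closure of the $K_t$-minor-free graphs, a question raised in~\cite{Kri1,KMN}. Nor do they decide whether the disjoint unions of graphs embeddable in a given surface form a closed class. Both questions concern small graphs, while our argument needs the room provided by the squares.

It is natural to ask which other classes $\Hc$ satisfy~\eqref{eq:compare} for every minor-closed $\F$. The graphs of treewidth at most $k$ are the most interesting candidate. A first step would be to decide whether, for all $k$ and $m$, an oddomorphism to $K_{k,n}$ forces a $K_{k,m}$ minor when $n$ is large enough. For $k=2$ this holds with $n=m$~\cite{GW}.

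\end{document}
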